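\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PD}{\mathrm{PD}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dP}{d_{\mathrm{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rp}{{]0,\infty[}}
\newcommand{\Rz}{{[0,\infty[}}
\newcommand{\oo}[1]{{]#1[}}

\title{Gibbs partitions: a classification of scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the scaling limits of Gibbs partitions, or composition schemes, with arbitrary weight sequences. If the ranked component sizes divided by the total size converge in distribution, then the limit is a two-parameter Poisson--Dirichlet law, a split into finitely many equal parts, or a mixture of a single giant and pure dust. All of these occur. The corresponding classification for the largest component holds as soon as this one statistic converges. In the Poisson--Dirichlet case its convergence forces the scheme to be critical and the partial sums of the weights to vary regularly. The classification is uniform in the weights. For assemblies and multisets we show that the one-parameter Poisson--Dirichlet laws are the only non-trivial limits. Along subsequences, in contrast, a single Gibbs partition can approach every law.
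\end{abstract}

\section{Introduction}

Graphs split into connected components, permutations into cycles, and forests into trees. One of the first questions about a large random structure of this kind is how its size is shared among the components. Two frameworks treat many such models at once: the conditioning relation of Arratia, Barbour and Tavar\'e~\cite{ABT}, and Gibbs partitions~\cite{Pitman}. A Gibbs partition is given by weights for the number of components and weights for their sizes. Its partition function has a generating series of the form $V(W(z))$, whence the name composition scheme~\cite{FS}.

Stufler~\cite{St24} organised the asymptotic behaviour of Gibbs partitions into a phase diagram with a dense, a convergent, a mixture and a dilute case. Related results on these cases appear in~\cite{Gourdon,BFSS,BG,St18,BKW}, the expansive case is treated in~\cite{EG}, and two boundaries of the diagram were recently described in~\cite{BKS,BS}. These works start from a regularity hypothesis, such as a singular expansion, regular variation or subexponentiality, and derive a limit from it. They leave open whether other phases exist among the weights that they do not cover.

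We settle this question for the component sizes on the scale of the total size, with no hypothesis on the weights. We now describe the results and their relation to earlier work.

\paragraph*{The classification}
Let $\bm K_n$ be the ranked sequence of component sizes of a Gibbs partition of size $n$, divided by $n$. Theorem~\ref{te:main} shows that the possible limits in distribution of $\bm K_n$ are exactly the following:
\begin{enumerate}[\qquad a)]
\item the Poisson--Dirichlet laws $\PD(\alpha,\theta)$, including the symmetric Dirichlet laws with $\alpha<0$;
\item the deterministic sequences $(1/m,\ldots,1/m,0,0,\ldots)$ with $m\ge2$;
\item $(1,0,0,\ldots)$ with some probability $p\in[0,1]$, and $(0,0,\ldots)$ otherwise.
\end{enumerate}
If only the largest component is assumed to have a scaling limit, then this limit is the first coordinate of one of these laws. The dense, convergent and mixture cases of~\cite{St24} are of type c), with $p=0$, $p=1$ and $0<p<1$. The dilute case is of type a) with $0<\alpha<1$, see~\cite[Thm.~3.1]{St26}.

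The closest earlier result is Kerov's characterisation of the Ewens--Pitman family~\cite{Kerov}, extended by Gnedin and Pitman~\cite{GP}. It identifies the Gibbs partitions that are exactly consistent under restriction from $\{1,\ldots,n+1\}$ to $\{1,\ldots,n\}$. Consistency is an algebraic identity that pins down the weights, and most combinatorial models do not satisfy it. Our theorem replaces it by the convergence of a single real random variable.

\paragraph*{Regular variation}
Theorem~\ref{te:rv} shows that a limit of type a) for the largest component forces $W$ to have a finite positive radius of convergence, the scheme to be critical, and suitable partial sums of the weights to vary regularly with indices determined by $(\alpha,\theta)$. Thus an integrated form of the customary hypotheses is necessary. Converse theorems in this spirit are classical for unconditioned sums, for instance the Dynkin--Lamperti theorem and the results on the ratio of sum and maximum~\cite[Secs.~8.6, 8.15]{BGT}. In our setting the weights need not define probability laws, and the generating series may diverge everywhere.

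\paragraph*{Weights that depend on the size}
The proof looks at one scale at a time. It therefore applies to weights that change with $n$, as they do in the particle systems of~\cite{CGG}, provided the limit is insensitive to multiplying the size by a constant (Theorem~\ref{te:array}). This gives a statement that is uniform over all weights: either the law of $\bm K_n$ is close to the list, or it changes noticeably when $n$ changes by a bounded factor (Corollary~\ref{co:uniform}).

\paragraph*{Assemblies and multisets}
Logarithmic classes of labelled or unlabelled structures have the limit $\PD(0,\theta)$, see~\cite{Hansen,ABT,AK}. Theorem~\ref{te:sets} is a converse. For arbitrary assemblies and multisets, no other limit exists apart from those of type c), and a class with this limit is logarithmic on average.

\paragraph*{Subsequential limits}
The rigidity comes from convergence along all sizes. Proposition~\ref{pro:universal} constructs a single Gibbs partition for which every law on ranked sequences is a subsequential limit.

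\paragraph*{The method}
As in the Palm calculus for Poisson--Dirichlet laws~\cite[Ch.~4]{Pitman} and in~\cite{AK}, we describe a partition by marking components. A marked component and the remainder are governed by a product measure. Exchanging the marked components of two independent partitions yields an inequality from which we obtain compactness after a suitable tilting. In the limit, the sum and the ratio of the two parts are independent wherever the marked part is the larger one. This resembles Lukacs' characterisation of the gamma laws~\cite{Lukacs}, see also~\cite{GMW}. Here, however, the measures may be infinite and singular, and independence is known only on a cone. Lemma~\ref{le:cone} solves this problem by a second-order expansion at the boundary of the cone.

\subsection*{Further research directions}
Our results concern the scale $n$. They do not distinguish between phases of type c) that differ only on smaller scales, and they do not classify the limit laws of the number of components. Such a classification would be a natural next step. Extended composition schemes $H(z)V(W(z))$ and selections are not treated either. It would also be of interest to make Corollary~\ref{co:uniform} quantitative.

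\subsection*{Plan of the paper}
Section~\ref{sec:prel} introduces the model, the Poisson--Dirichlet laws and our notation. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{The Gibbs partition model}

Let $\bm v=(v_\ell)_{\ell\ge1}$ and $\bm w=(w_j)_{j\ge1}$ be sequences of non-negative real numbers. Consider the formal power series
\[
V(z)=\sum_{\ell\ge1}v_\ell z^\ell,\qquad W(z)=\sum_{j\ge1}w_jz^j,\qquad U(z)=V(W(z))=\sum_{n\ge1}u_nz^n,
\]
with radii of convergence $\rho_v,\rho_w,\rho_u\in[0,\infty]$. We call $n$ \emph{admissible} if $u_n>0$. For such $n$, the component sizes $(K_1,\ldots,K_{N_n})$ of the Gibbs partition, listed in random order, have the law
\[
\mathbb P\big((K_1,\ldots,K_{N_n})=(j_1,\ldots,j_\ell)\big)=\frac{v_\ell\,w_{j_1}\cdots w_{j_\ell}}{u_n},\qquad j_1+\dots+j_\ell=n.
\]
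Let $K_{(1)}\ge K_{(2)}\ge\ldots$ be the ranked sizes, followed by zeros, and put $M_n=K_{(1)}$. The sequence $\bm K_n=(K_{(i)}/n)_{i\ge1}$ is a random element of
\[
\nabla=\Big\{\bm x=(x_i)_{i\ge1}\;\Big|\;x_1\ge x_2\ge\ldots\ge0,\ \textstyle\sum_ix_i\le1\Big\}.
\]
This space is compact for the supremum metric, which induces the product topology since $x_i\le1/i$. We write $Q_n$ for the law of $\bm K_n$ and $\mu_n$ for the law of $M_n/n$. Limits of these laws are taken along the admissible sizes, of which we then assume that there are infinitely many.

The model in~\cite{St24} also allows empty components with a weight $w_0$. Discarding them gives the present model for the series $V(w_0+z)-V(w_0)$ and $W(z)-w_0$, so they add no generality to the classification.

For $r,a,b>0$, the substitution
\begin{equation}\label{eq:rescale}
(V(z),W(z))\longmapsto(bV(z/a),\,aW(rz))
\end{equation}
does not change the law of the partition. We call it a \emph{rescaling} of the weights.

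\subsection{Poisson--Dirichlet laws}

For $\bm d=(d_1,\ldots,d_k)$ with integers $d_h\ge2$, let $|\bm d|=d_1+\dots+d_k$ and
\[
\Psi_{\bm d}(\bm x)=\sum_{i_1,\ldots,i_k\text{ distinct}}x_{i_1}^{d_1}\cdots x_{i_k}^{d_k}.
\]
Together with the constants, these functions span the algebra generated by the power sums $\sum_ix_i^d$, $d\ge2$. The power sums are continuous on $\nabla$ and separate points. Hence the integrals of the $\Psi_{\bm d}$ determine a probability measure on $\nabla$.

Let $\Theta$ be the set of pairs $(\alpha,\theta)$ such that either $0\le\alpha<1$ and $\theta>-\alpha$, or $\alpha<0$ and $\theta=m|\alpha|$ for an integer $m\ge2$. For $(\alpha,\theta)\in\Theta$, the law $\PD(\alpha,\theta)$ on $\nabla$ is characterised by
\begin{equation}\label{eq:eppf}
\int\Psi_{\bm d}\,\dd\PD(\alpha,\theta)=\frac{c_k\prod_{h=1}^k(1-\alpha)_{d_h-1}}{(\theta+1)_{|\bm d|-1}},\qquad c_k=\prod_{i=1}^{k-1}(\theta+i\alpha),
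\end{equation}
where $(x)_j=x(x+1)\cdots(x+j-1)$. It is the law of the ranked frequencies of the Ewens--Pitman partition, and its coordinates sum to $1$, see~\cite[Thm.~3.2]{Pitman} and~\cite{PY}. A size-biased coordinate has the law $\mathrm{Beta}(1-\alpha,\theta+\alpha)$. Since at most one coordinate exceeds $1/2$, the first coordinate has a density proportional to $s^{-1-\alpha}(1-s)^{\theta+\alpha-1}$ on $\oo{1/2,1}$. In particular, its law is not a point mass and determines $(\alpha,\theta)$.

\subsection{Notation}

We write $\dP$ for the Prokhorov distance and $\nu(f)=\int f\,\dd\nu$. Convergence of Radon measures means vague convergence. Convolution of Radon measures on $\Rz$ is continuous for this mode of convergence.

We write $F\in\RV(\beta)$ if $F$ varies regularly at infinity with index $\beta$. Besides the standard rules for integrating, composing and inverting such functions~\cite[Sec.~1.5]{BGT}, we use two results. If $F>0$ is measurable and $F(sx)/F(x)$ has a limit in $\Rp$ as $x\to\infty$ for all $s$ in a set of positive measure, then $F$ varies regularly~\cite[Thm.~1.4.1]{BGT}. If $f_j\ge0$ and $\beta>0$, then $\sum_{j\le x}f_j\in\RV(\beta)$ if and only if $\sum_jf_je^{-sj}$ is finite for $s>0$ and varies regularly at $s=0$ with index $-\beta$. This is Karamata's Tauberian theorem~\cite[Thm.~1.7.1]{BGT}.

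\section{Main results}\label{sec:main}

\subsection{The classification}

Let $\cQ$ be the collection of the following laws on $\nabla$:
\begin{enumerate}[\qquad a)]
\item $\PD(\alpha,\theta)$ for $(\alpha,\theta)\in\Theta$;
\item the point mass at $(1/m,\ldots,1/m,0,0,\ldots)$, with $m\ge2$ non-zero coordinates;
\item $p\,\delta_{(1,0,0,\ldots)}+(1-p)\,\delta_{(0,0,\ldots)}$ for $0\le p\le1$.
\end{enumerate}
Let $\cQ_1$ be the collection of their first marginals.

\begin{theorem}\label{te:main}
Let $\bm v$ and $\bm w$ be arbitrary non-negative weight sequences.
\begin{enumerate}[\qquad i)]
\item If $M_n/n$ converges in distribution, then the limit law belongs to $\cQ_1$.
\item If $\bm K_n$ converges in distribution, then the limit law belongs to $\cQ$.
\end{enumerate}
Conversely, every law in $\cQ$ is the limit of $\bm K_n$ for some choice of weights.
\end{theorem}

The list has the following immediate consequence.

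\begin{corollary}
If $M_n/n$ converges in probability to a constant, then this constant is $0$ or the reciprocal of a positive integer. If $\bm K_n$ converges in distribution, then almost surely the coordinates of the limit sum to $0$ or to $1$.
\end{corollary}

Thus macroscopic components never coexist in the limit with a positive proportion of dust. This contrasts with the balls in boxes model, where the number of boxes is prescribed in proportion to $n$ and a giant may hold any fraction of the balls~\cite[Sec.~19]{Janson}.

\subsection{Regular variation}

\begin{theorem}\label{te:rv}
Suppose that $M_n/n$ converges in distribution to the first coordinate of $\PD(\alpha,\theta)$. Then $\rho:=\rho_w=\rho_u\in\Rp$ and $\rho_v=W(\rho)\in{]0,\infty]}$, and
\begin{equation}\label{eq:rv}
\sum_{j\le x}jw_j\rho^j\in\RV(1-\alpha),\qquad\sum_{j\le x}\rho^j[z^j]V'(W(z))\in\RV(\theta+\alpha).
\end{equation}
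If $\alpha>0$, then $\rho_v<\infty$ and $\sum_{\ell\le x}\ell v_\ell\rho_v^\ell\in\RV(1+\theta/\alpha)$. If $\alpha<0$, then $V$ is a polynomial of degree $\theta/|\alpha|$.

Conversely, suppose that~\eqref{eq:rv} holds for some $\rho\in\Rp$, $\alpha<1$ and $\theta>-\alpha$. Then $(\alpha,\theta)\in\Theta$, and for every $s>1$
\begin{equation}\label{eq:average}
\frac{\sum_{n\le j\le sn}u_j\rho^jQ_j}{\sum_{n\le j\le sn}u_j\rho^j}\longrightarrow\PD(\alpha,\theta).
\end{equation}
\end{theorem}

The averaging in~\eqref{eq:average} cannot be omitted in general. Take $V(z)=z^2$ and let $w_j$ be the indicator that $j$ is a square. Then~\eqref{eq:rv} holds with $(\alpha,\theta)=(-1/2,1)$, but $Q_n$ is a point mass whenever $n$ is a prime congruent to $1$ modulo $4$. For conditions that give convergence without averaging, see~\cite{ABT,St24,St26}.

\subsection{Weights that depend on the size}

An \emph{array} consists of an infinite set of positive integers and, for each $n$ in this set, a pair of weight sequences. If $tn$ is an admissible size for the pair with index $n$, we let $Q_{n,t}$ and $\mu_{n,t}$ denote the laws of $\bm K_{tn}$ and $M_{tn}/(tn)$ under these weights. Suprema and infima over $t$ are restricted to such values.

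\begin{theorem}\label{te:array}
Consider an array in which $n$ is admissible for the pair with index $n$.
\begin{enumerate}[\qquad i)]
\item If $\sup_{1/T\le t\le T}\dP(\mu_{n,t},\mu)\to0$ for every $T>1$, then $\mu\in\cQ_1$.
\item If $\sup_{1/T\le t\le T}\dP(Q_{n,t},Q)\to0$ for every $T>1$, then $Q\in\cQ$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:uniform}
For each $\epsilon>0$ there is $T>1$ such that the following holds for all weight sequences and all admissible $n$. If $\dP(\mu_j,\mu_n)\le1/T$ for all admissible $j\in[n/T,Tn]$, then $\dP(\mu_n,\cQ_1)\le\epsilon$. The same is true with $Q_j,Q_n,\cQ$ in place of $\mu_j,\mu_n,\cQ_1$.
\end{corollary}

\subsection{Assemblies and multisets}

Consider a class of connected structures with finitely many members of each size. In the labelled case, let $j!\,g_j$ be the number of structures on $j$ points, and draw a uniform assembly of total size $n$. This is the Gibbs partition with $V(z)=e^z-1$ and $w_j=g_j$. In the unlabelled case, let $g_j$ be the number of structures of size $j$, and draw a uniform multiset of total size $n$.

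\begin{theorem}\label{te:sets}
In either case, suppose that the size of the largest component, divided by $n$, converges in distribution to a law $\mu$ with $\mu(\oo{0,1})>0$. Then there are $\theta,\rho\in\Rp$ such that $\mu$ is the first marginal of $\PD(0,\theta)$ and
\begin{equation}\label{eq:log}
\frac1n\sum_{j\le n}jg_j\rho^j\longrightarrow\theta.
\end{equation}
If the whole rescaled ranked sequence converges in distribution, then its limit is $\PD(0,\theta)$.
\end{theorem}

\subsection{Subsequential limits}

\begin{proposition}\label{pro:universal}
Suppose that $v_\ell>0$ for all $\ell$. Then there is a positive sequence $\bm w$ such that every probability measure on $\nabla$ is a subsequential limit of $(Q_n)_{n\ge1}$.
\end{proposition}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Measures associated with the weights}

Fix an array. Using the weights with index $n$, define measures on $\Rz$ by
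\[
A_n=\sum_{j\ge1}\frac jn\,w_j\,\delta_{j/n},\qquad B_{n,k}=\sum_{j\ge0}\big([z^j]V^{(k)}(W(z))\big)\,\delta_{j/n},\quad k\ge0.
\]
Put $C_n=B_{n,0}$ and $D_n(\dd t)=t\,C_n(\dd t)$. On $\Rp\times\nabla$ define
\[
\Pi_n(\dd t,\dd\bm x)=C_n(\dd t)\,Q_{n,t}(\dd\bm x).
\]
The chain rule gives
\begin{equation}\label{eq:chain}
y\,B_{n,k}(\dd y)=(A_n*B_{n,k+1})(\dd y),\qquad\text{in particular}\qquad D_n=A_n*B_{n,1}.
\end{equation}
There are $\ell(\ell-1)\cdots(\ell-k+1)$ ways to mark an ordered list of $k$ out of $\ell$ components. Hence the unmarked components have generating series $V^{(k)}(W(z))$, and for measurable $\varphi\ge0$
\begin{multline}\label{eq:palm}
\int\sum_{i_1,\ldots,i_k\text{ distinct}}\varphi(tx_{i_1},\ldots,tx_{i_k};t)\prod_{h=1}^k(tx_{i_h})\;\Pi_n(\dd t,\dd\bm x)\\
=\int\varphi(y_1,\ldots,y_k;y_0+\dots+y_k)\,B_{n,k}(\dd y_0)\,A_n(\dd y_1)\cdots A_n(\dd y_k).
\end{multline}
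We may rescale each pair of the array with its own constants $r_n,a_n,b_n$. By~\eqref{eq:rescale}, this multiplies $A_n(\dd y)$ by $a_nr_n^{ny}$ and $B_{n,k}(\dd y)$ by $b_na_n^{-k}r_n^{ny}$, and leaves $Q_{n,t}$ unchanged.

\begin{lemma}\label{le:limit}
Suppose that $A_n\to A\ne0$ and $B_{n,1}\to B_1$ on $\Rz$. Then, along a subsequence, $B_{n,k}\to B_k$ on $\Rz$ for all $k\ge1$, and $\Pi_n\to\Pi$ on $\Rp\times\nabla$. Disintegrate $\Pi=C(\dd t)R_t(\dd\bm x)$ with probability measures $R_t$, and let $\nu(\dd x)=x^{-1}A(\dd x)$ on $\Rp$. Then:
\begin{enumerate}[\qquad a)]
\item We have $t\,C=A*B_1$ on $\Rp$, and $y\,B_k=A*B_{k+1}$ for $k\ge1$.
\item For measurable $\varphi\ge0$ on $\Rp\times\Rz$,
\[
\int\sum_{i:\,x_i>0}\varphi(tx_i,t-tx_i)\,\Pi(\dd t,\dd\bm x)=\int\varphi\,\dd(\nu\otimes B_1).
\]
\item We have $t^{|\bm d|}R_t(\Psi_{\bm d})\,C(\dd t)=(y^{d_1-1}A)*\dots*(y^{d_k-1}A)*B_k$ on $\Rp$.
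\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L$ with $\liminf_nA_n([0,L])>0$. By~\eqref{eq:chain},
\[
A_n([0,L])\,B_{n,k+1}([0,T])\le(T+L)\,B_{n,k}([0,T+L]).
\]
By induction, each sequence $(B_{n,k})_n$ with $k\ge1$ is bounded on compact sets. Since $D_n\to A*B_1$, so is $(\Pi_n)_n$. This gives the subsequence, and a) follows from~\eqref{eq:chain}.

Statements b) and c) hold before the limit by~\eqref{eq:palm}. Statement c) passes to the limit since $\Psi_{\bm d}$ is continuous. If $\varphi$ in b) is continuous with compact support, then only boundedly many indices $i$ contribute, and the sum is a continuous function with compact support in $\Rp\times\nabla$. So b) passes to the limit for such $\varphi$, and hence holds in general.
\end{proof}

\begin{lemma}\label{le:power}
In the setting of Lemma~\ref{le:limit}, suppose that for some $\alpha<1$ and $\theta>-\alpha$
\begin{equation}\label{eq:power}
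A(\dd x)=\frac{x^{-\alpha}}{\Gamma(1-\alpha)}\,\dd x,\qquad B_1(\dd y)=\frac{y^{\theta+\alpha-1}}{\Gamma(\theta+\alpha)}\,\dd y.
\end{equation}
Then $(\alpha,\theta)\in\Theta$, $C(\dd t)=t^{\theta-1}\dd t/\Gamma(\theta+1)$, and $\Pi=C\otimes\PD(\alpha,\theta)$.
\end{lemma}

\begin{proof}
The Laplace transforms of $A$ and $B_1$ are $s^{\alpha-1}$ and $s^{-\theta-\alpha}$. Lemma~\ref{le:limit}~a) gives the formula for $C$. By induction it also shows that $B_k$ has Laplace transform $c_ks^{-\theta-k\alpha}$, with $c_k$ as in~\eqref{eq:eppf}. In particular $c_k\ge0$ for all $k$. If $\alpha<0$, then the first non-positive term of the sequence $(\theta+i\alpha)_{i\ge1}$ must therefore be zero. Thus $(\alpha,\theta)\in\Theta$.

The convolution in Lemma~\ref{le:limit}~c) has Laplace transform $c_k\prod_h(1-\alpha)_{d_h-1}\,s^{-\theta-|\bm d|}$, and $t^{|\bm d|}C$ has Laplace transform $(\theta+1)_{|\bm d|-1}\,s^{-\theta-|\bm d|}$. Hence $R_t$ satisfies~\eqref{eq:eppf} for $C$-almost all $t$.
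\end{proof}

\subsection{Compactness}

The next lemma needs only the presence of components of a given relative size.

\begin{lemma}\label{le:compact}
Consider an array in which $n$ is admissible for the pair with index $n$. Suppose that there is $\lambda\in\oo{0,1}$ such that for all $0<\epsilon<\lambda$ and $T>1$
\begin{equation}\label{eq:hyp}
\liminf_{n\to\infty}\inf_{1/T\le t\le T}\int\#\{i\mid|x_i-\lambda|<\epsilon\}\,Q_{n,t}(\dd\bm x)>0.
\end{equation}
Then, after rescaling and along a subsequence, $A_n\to A$ and $B_{n,1}\to B_1$ for Radon measures $A$ and $B_1$ on $\Rz$ that both give positive mass to $\Rp$.
\end{lemma}

\begin{proof}
Write $B_n=B_{n,1}$ and $\kappa=\min(\lambda,1-\lambda)$.

\emph{Step 1: exchanging components.} Fix $T>1$ and $0<\epsilon\le\kappa/2$. For an interval $I\subset[1/T,T]$ let
\[
E(I)=\{(x,y)\mid x+y\in I,\ |x-\lambda(x+y)|<\epsilon(x+y)\}.
\]
By~\eqref{eq:hyp} and~\eqref{eq:palm} with $k=1$, there is $c=c(\epsilon,T)>0$ such that
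\begin{equation}\label{eq:lower}
(A_n\otimes B_n)(E(I))\ge c\,D_n(I)
\end{equation}
for all large $n$, uniformly in $I$ and in the choice of rescaling.

Given intervals $I_1,I_2\subset[1/T,T]$, let $I_3$ and $I_4$ be the closed $2\epsilon T$-neighbourhoods of $\lambda I_1+(1-\lambda)I_2$ and $(1-\lambda)I_1+\lambda I_2$. If $(x_1,y_1)\in E(I_1)$ and $(x_2,y_2)\in E(I_2)$, then $x_1+y_2\in I_3$ and $x_2+y_1\in I_4$. Exchanging $y_1$ and $y_2$ preserves the measure $(A_n\otimes B_n)^{\otimes2}$. Since $D_n=A_n*B_n$, it follows that
\begin{equation}\label{eq:swap}
c^2D_n(I_1)D_n(I_2)\le D_n(I_3)D_n(I_4).
\end{equation}

\emph{Step 2: the choice of $r_n$ and $b_n$.} Split $J=[1/2,3/2]$ into
\[
J_-={[1/2,3/4[},\qquad J_0=[3/4,5/4],\qquad J_+={]5/4,3/2]}.
\]
Let $J'=[1/2+\kappa/4,\,3/2-\kappa/4]$, which contains $J_0$. The measure $D_n$ has an atom at $1$. If $D_n(J_-)=0$, we take $r_n$ so small that $D_n(J_0)\ge D_n(J)/3$ after rescaling. If $D_n(J_+)=0$, we achieve the same by taking $r_n$ large. Otherwise, the intermediate value theorem gives $r_n$ with $D_n(J_-)=D_n(J_+)$. In all cases we choose $b_n$ such that $D_n(J)=1$.

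Now either $D_n(J_0)\ge1/3$, or $D_n(J_-)=D_n(J_+)\ge1/3$. In the second case we apply~\eqref{eq:swap} with $I_1=J_-$, $I_2=J_+$, $T=2$ and $\epsilon=\kappa/8$, for which $I_3,I_4\subset J'$. In both cases we obtain
\begin{equation}\label{eq:middle}
D_n(J)=1,\qquad\liminf_{n\to\infty}D_n(J')>0.
\end{equation}
Pass to a subsequence along which the restrictions of $D_n$ to $J$ converge weakly. The support of the limit contains a point $t_0\in J'$. Thus $\liminf_nD_n(I)>0$ for every neighbourhood $I$ of $t_0$.

\emph{Step 3: local boundedness.} Call $t>0$ \emph{good} if $(D_n(I))_n$ is bounded for some neighbourhood $I$ of $t$. All $t$ with $|t-t_0|<\kappa/4$ are good. Suppose that $\lambda t+(1-\lambda)t_0$ and $(1-\lambda)t+\lambda t_0$ are good. Applying~\eqref{eq:swap} to small neighbourhoods $I_1$ of $t$ and $I_2$ of $t_0$, with $\epsilon$ small, shows that $t$ is good. The two convex combinations are positive and lie within distance $(1-\kappa)|t-t_0|$ of $t_0$. By induction, every $t>0$ is good. Hence $(D_n)_n$ is bounded on compact subsets of $\Rp$.

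\emph{Step 4: the choice of $a_n$.} Let $X=[\kappa/4,3/2]$. For $\epsilon=\kappa/2$ we have $E(J')\subset X\times X$. By~\eqref{eq:lower} and~\eqref{eq:middle}, $A_n(X)B_n(X)$ is bounded away from zero for large $n$. Choose $a_n$ such that $A_n(X)=1$, which does not affect $D_n$. Then $\liminf_nB_n(X)>0$. For every $T>0$, both
\[
A_n([0,T])\,B_n(X)\qquad\text{and}\qquad A_n(X)\,B_n([0,T])
\]
are at most $D_n([\kappa/4,T+3/2])$. So $(A_n)_n$ and $(B_n)_n$ are bounded on compact subsets of $\Rz$, and converge along a subsequence. Both limits give positive mass to the compact set $X$.
\end{proof}

\subsection{Independence of sum and ratio on a cone}

The map $(x,y)\mapsto(x+y,\,y/(x+y))$ is a homeomorphism from the cone $\mathcal K=\{(x,y)\mid x>y\ge0\}$ onto $\Rp\times{[0,1/2[}$.

\begin{lemma}\label{le:cone}
Let $\nu$ and $C$ be Radon measures on $\Rp$, let $B$ be a Radon measure on $\Rz$, and let $\pi$ be a finite measure on ${[0,1/2[}$. Suppose that $\nu$ has unbounded support, that $B(\Rp)>0$, and that the above map sends the restriction of $\nu\otimes B$ to $\mathcal K$ to $C\otimes\pi$. Then there are $\alpha,\tau\in\mathbb R$ and $q>0$ such that, up to positive constant factors,
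\[
\nu(\dd x)=x^{-1-\alpha}e^{-\tau x}\dd x,\qquad B(\dd y)=y^{q-1}e^{-\tau y}\dd y,\qquad C(\dd t)=t^{q-\alpha-1}e^{-\tau t}\dd t.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: supports.} For $(x,y)\in\mathcal K$,
\begin{equation}\label{eq:supports}
x\in\supp\nu,\ y\in\supp B\quad\Longleftrightarrow\quad x+y\in\supp C,\ \frac y{x+y}\in\supp\pi.
\end{equation}
Fixing $y>0$ in $\supp B$ and letting $x\to\infty$ in $\supp\nu$ shows that $\supp\pi$ contains arbitrarily small positive numbers. Fixing a point of $\supp C$, we see that $\supp B$ does too. Thus both supports contain $0$, and~\eqref{eq:supports} with $y=0$ gives $\supp\nu=\supp C=:S$.

If $x\in S$ and $y\in\supp B$ with $0<y<x$, then $x+y,x+2y,\ldots\in S$. As $S$ is closed in $\Rp$ and $y$ may be taken arbitrarily small, ${[x,\infty[}\subset S$. Moreover $(1-\sigma)S\subset S$ for $\sigma\in\supp\pi$. Hence $S=\Rp$.

\emph{Step 2: an expansion at the boundary.} Let $D(\dd t)=t\,C(\dd t)$. For $\eta>0$ and $i=1,2$ define the positive quantities
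\[
G_i(\eta)=\int_{[0,\eta]}y^iB(\dd y),\qquad H(\eta)=\int\sigma\one_{\sigma\le\eta}\,\pi(\dd\sigma).
\]
Let $f$ be smooth with compact support in $\Rp$, and let $\eta<\frac12\min\supp f$. The function $f(x+y)\,y\,\one_{y\le\eta}$ vanishes outside $\mathcal K$. Integrating it in both coordinate systems and expanding $f(x+y)$ in $y$ gives, as $\eta\to0$,
\begin{equation}\label{eq:expansion}
\begin{aligned}
E_f(\eta):=\int f(t)H(\eta/t)\,D(\dd t)&=\int_{[0,\eta]}\Big(\int f(x+y)\,\nu(\dd x)\Big)\,y\,B(\dd y)\\
&=\nu(f)G_1(\eta)+\nu(f')G_2(\eta)+O(\eta\,G_2(\eta)).
\end{aligned}
\end{equation}

\emph{Step 3: first order.} The function $h_\eta(t)=H(\eta/t)/G_1(\eta)$ is non-increasing in $t$. Since $G_2(\eta)\le\eta\,G_1(\eta)$, Equation~\eqref{eq:expansion} shows that $h_\eta D\to\nu$ as $\eta\to0$. Given $t<t'$, choose a non-degenerate interval $I\subset[t,t']$ whose endpoints are not atoms of $\nu$. Then
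\[
\limsup_{\eta\to0}h_\eta(t')\le\frac{\nu(I)}{D(I)}\le\liminf_{\eta\to0}h_\eta(t),
\]
and the middle term lies in $\Rp$ by Step 1. Thus the intervals $[\liminf_\eta h_\eta(t),\limsup_\eta h_\eta(t)]$, $t>0$, lie in $\Rp$ and have pairwise disjoint interiors. Consequently $h_\eta(t)$ has a limit in $\Rp$ for all but countably many $t$.

It follows that $H$ varies regularly at $0$ with some index $\beta$, and that $h_\eta(t)\to c\,t^{-\beta}$ locally uniformly for some $c>0$. Therefore
\begin{equation}\label{eq:first}
\nu(\dd t)=c\,t^{-\beta}D(\dd t),
\end{equation}
and $G_1(\eta)\sim H(\eta)/c$ varies regularly with index $\beta$. We have $\beta\ge1$ because $G_1(\eta)=O(\eta)$. By Karamata's theorem,
\[
G_2(\eta)=\eta\,G_1(\eta)-\int_0^\eta G_1(y)\,\dd y\sim\frac{\beta}{\beta+1}\,\eta\,G_1(\eta)
\]
varies regularly at $0$ with index $\beta+1$.

\emph{Step 4: second order.} Let $f$ and $g$ be test functions as in Step 2 with $\nu(f)=\nu(g)=0$. By Fubini's theorem,
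\[
\int E_f(\eta/t)\,g(t)\,D(\dd t)=\iint H\Big(\frac\eta{tt'}\Big)f(t')g(t)\,D(\dd t')D(\dd t)=\int E_g(\eta/t)\,f(t)\,D(\dd t).
\]
By~\eqref{eq:expansion}, $E_f(\eta/t)/G_2(\eta)\to\nu(f')\,t^{-\beta-1}$ locally uniformly in $t$, and likewise for $g$. Dividing by $G_2(\eta)$ and using~\eqref{eq:first}, we obtain
\[
\nu(f')\,\nu(g/t)=\nu(g')\,\nu(f/t).
\]
Since $\nu$ has full support, we may fix $g$ with $\nu(g)=0$ and $\nu(g/t)\ne0$. Hence there is $\alpha\in\mathbb R$ such that the linear functional $f\mapsto\nu(f')-(1+\alpha)\nu(f/t)$ vanishes whenever $\nu(f)=0$. It therefore equals $f\mapsto\tau\nu(f)$ for some $\tau\in\mathbb R$. This says that the distributional derivative of $t^{1+\alpha}e^{\tau t}\nu(\dd t)$ is zero, which proves the formula for $\nu$. The formula for $C$ follows from~\eqref{eq:first}, with $q=\beta-1$.

\emph{Step 5: the measure $B$.} Multiplying $\nu$, $B$ and $C$ by the function $t\mapsto e^{\tau t}$ preserves the hypotheses, so we may assume $\tau=0$. A dilation by $s>0$ then multiplies $\nu$-measures by $s^{-\alpha}$. By the formula for $C$, it multiplies the $\nu\otimes B$-measure of subsets of $\mathcal K$ by $s^{q-\alpha}$. Applying this to rectangles $[x,2x]\times[0,y]$ with $x>y$ gives $B([0,sy])=s^qB([0,y])$ for all $s,y>0$. As $B(\Rp)>0$, we have $q>0$, and the formula for $B$ follows.
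\end{proof}

\subsection{The classification}

\begin{lemma}\label{le:identify}
In the setting of Lemma~\ref{le:limit}, suppose that $A$ and $B_1$ give positive mass to $\Rp$. Suppose also that the image of $\Pi$ under $(t,\bm x)\mapsto(t,x_1)$ is $C\otimes\mu$ for a probability measure $\mu$. Then one of the following holds.
\begin{enumerate}[\qquad I)]
\item We have $\max\supp B_1<\max\supp C<\infty$, and $\mu=\delta_{1/m}$ for an integer $m\ge2$. If $\Pi=C\otimes Q$ for a law $Q$ on $\nabla$, then $Q$ is of type b).
\item After a further rescaling,~\eqref{eq:power} holds for some $(\alpha,\theta)\in\Theta$, and $\Pi=C\otimes\PD(\alpha,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $x^*=\sup\supp A$ is finite. By Lemma~\ref{le:limit}~b) we have $\mu\ne\delta_0$, and $tx_1\le x^*$ for $\Pi$-almost all $(t,\bm x)$. As $(t,x_1)$ has the distribution $C\otimes\mu$, the support of $C$ is bounded. Since $t\,C=A*B_1$, so is the support of $B_1$. With $y^*=\max\supp B_1>0$, the maximum of $\supp C$ is $t^*=x^*+y^*$.

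Let $0<\eta<x^*$. For $A\otimes B_1$-almost all $(x,y)$, the inequality $x+y>t^*-\eta$ implies $x^*-\eta<x\le x^*$. Lemma~\ref{le:limit}~a) and~b) hence give
\[
\int_{t>t^*-\eta}t\sum_ix_i\one_{x^*-\eta<tx_i\le x^*}\,\Pi(\dd t,\dd\bm x)=\int_{t>t^*-\eta}t\,C(\dd t)>0.
\]
So for $C$-almost all $t>t^*-\eta$, the law $R_t$ is carried by sequences with sum $1$ whose non-zero coordinates satisfy $x^*-\eta<tx_i\le x^*$. Letting $\eta\to0$ shows that $m=t^*/x^*>1$ is an integer. It also shows that every set of full $C$-measure contains a sequence of points $t$ along which $R_t$ converges to the point mass at $(1/m,\ldots,1/m,0,\ldots)$. This proves I).

Now suppose that $\supp A$ is unbounded. Only the first coordinate of $\bm x$ can exceed $1/2$. Lemma~\ref{le:limit}~b), applied to functions that vanish outside $\mathcal K$, therefore shows that $\nu$, $B_1$ and $C$ satisfy the hypotheses of Lemma~\ref{le:cone}. Here $\pi$ is the image under $s\mapsto1-s$ of the restriction of $\mu$ to ${]1/2,1]}$.

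Multiplying $r_n$ by $e^{\tau/n}$, we may assume $\tau=0$. Then $A$ is a positive multiple of $x^{-\alpha}\dd x$, plus possibly an atom at $0$. As $A$ is a Radon measure on $\Rz$, we have $\alpha<1$. An atom at $0$ would contribute a positive multiple of $t^{q-1}\dd t$ to $A*B_1$. But the rest of $A*B_1$ and the measure $t\,C$ are both multiples of $t^{q-\alpha}\dd t$, so there is no atom. Setting $\theta=q-\alpha$ and multiplying $a_n$ and $b_n$ by constants, we arrive at~\eqref{eq:power}. Lemma~\ref{le:power} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:array}]
The hypothesis of ii) implies that of i), with $\mu$ the first marginal of $Q$. If $\mu(\oo{0,1})=0$, then every law on $\nabla$ with first marginal $\mu$ is of type c), and we are done.

Otherwise choose $\lambda\in\oo{0,1}$ in the support of $\mu$. Then~\eqref{eq:hyp} holds, since $\mu_{n,t}(\oo{\lambda-\epsilon,\lambda+\epsilon})$ is bounded away from zero for large $n$, uniformly in $t\in[1/T,T]$. Lemmas~\ref{le:compact} and~\ref{le:limit} provide a limit $\Pi$. For continuous $f$ with compact support in $\Rp$ and continuous $g$ on $[0,1]$,
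\[
\int f(t)g(x_1)\,\Pi_n(\dd t,\dd\bm x)=\int f(t)\,\mu_{n,t}(g)\,C_n(\dd t)\longrightarrow C(f)\,\mu(g).
\]
So Lemma~\ref{le:identify} applies and gives $\mu\in\cQ_1$. In case ii) the same argument shows that $\Pi=C\otimes Q$, and hence $Q\in\cQ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:uniform}]
If the claim fails for some $\epsilon$, choose a counterexample for each $T=2,3,\ldots$. Replacing $W(z)$ by $W(z^d)$ multiplies all component sizes by $d$. So we may assume that the sizes $n$ of the counterexamples increase strictly, and they form an array. Along a subsequence, $\mu_{n,1}$ converges to a law $\mu$ with $\dP(\mu,\cQ_1)\ge\epsilon$. This contradicts Theorem~\ref{te:array}. The proof for $Q_n$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Statements i) and ii) are Theorem~\ref{te:array} for an array with constant weights, indexed by the admissible sizes. It remains to realise each law in $\cQ$.

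For type a), take $w_j=(1-\alpha)_{j-1}/j!$ and $v_\ell=c_\ell/\ell!$. This is the Ewens--Pitman partition, which converges to $\PD(\alpha,\theta)$ by~\cite[Thms.~2.2, 3.2]{Pitman}. For type b), take $V(z)=z^m$ and $w_j=1/j!$. The component sizes are then symmetric multinomial, conditioned to be positive, and the law of large numbers applies.

For type c), take $w_j=j!^2$, $v_1=p$, and $v_\ell=(1-p)\ell!^2$ for $\ell\ge2$. The partitions with $1$ and with $n\ge2$ components have total weights $p\,n!^2$ and $(1-p)\,n!^2$. Positive integers $j_1,\ldots,j_\ell$ with sum $n$ satisfy $j_1!\cdots j_\ell!\le(n-\ell+1)!$. Hence the partitions with $\ell$ components have total weight at most
\[
\binom{n-1}{\ell-1}\ell!^2(n-\ell+1)!^2\le n!^2\min(\ell,n-\ell+1)^2\Big/\binom{n-1}{\ell-1}.
\]
The sum of these bounds over $2\le\ell\le n-1$ is $O(n!^2/n)$. Thus $\mathbb P(N_n=1)\to p$ and $\mathbb P(N_n=n)\to1-p$.
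\end{proof}

\subsection{Regular variation}

For fixed weights, the tilting parameters obtained on different scales agree.

\begin{lemma}\label{le:tilt}
Fix the weights and $(\alpha,\theta)\in\Theta$. Suppose that every infinite set of admissible sizes has an infinite subset along which, after rescaling, $A_n$ and $B_{n,1}$ converge to the measures in~\eqref{eq:power}. Then this convergence holds along all admissible sizes with $r_n=\rho$ for a constant $\rho\in\Rp$ and suitable $a_n,b_n$. Moreover, the ratio of consecutive admissible sizes tends to $1$.
\end{lemma}

\begin{proof}
Vague convergence is metrisable, and by assumption the infimum over all rescalings of the distance to~\eqref{eq:power} tends to zero. So we may choose $r_n,a_n,b_n$ such that the convergence holds along all admissible sizes. The limit of $D_n$ has full support. Hence, for $1<s<s'$ and all large admissible $n$, there is an admissible size in $[sn,s'n]$. This proves the last assertion.

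In terms of the original weights, set
\[
F_n(r)=\sum_{3n\le j\le4n}jw_jr^j\Big/\sum_{n\le j\le2n}jw_jr^j.
\]
Then $F_n(r')/F_n(r)\ge(r'/r)^n$ for $r'\ge r$. Since $A$ is homogeneous and has no atoms, $F_n(r_{n'})\to A([3,4])/A([1,2])$ uniformly for admissible $n'\in[n,3n]$. It follows that there is a non-increasing sequence $\epsilon_n\to0$ with
\[
|\log r_{n'}-\log r_n|\le\epsilon_n/n
\]
for all large admissible $n$ and all admissible $n'\in[n,3n]$.

Starting from $n_0=n$, choose admissible sizes $n_{k+1}\in[2n_k,3n_k]$. Every admissible $n'\ge n$ lies in some interval $[n_k,3n_k]$. Summing along the chain gives $|\log r_{n'}-\log r_n|\le2\epsilon_n/n$. Thus $r_n$ converges to some $\rho\in\Rp$, and $n\log(r_n/\rho)\to0$. Replacing $r_n$ by $\rho$ therefore does not change the limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:rv}]
Apply the proof of Theorem~\ref{te:array} to any infinite set of admissible sizes. Since the limit of $M_n/n$ is not a point mass, we are in case II) of Lemma~\ref{le:identify}. The parameters are $(\alpha,\theta)$, because the first marginal determines them. So Lemma~\ref{le:tilt} applies.

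Let $\Phi(x)=\sum_{j\le x}jw_j\rho^j$. Along the admissible sizes,
\[
\Phi(sn)/\Phi(n)=A_n([0,s])/A_n([0,1])\to s^{1-\alpha},\qquad s>0.
\]
As $\Phi$ is monotone and the ratio of consecutive admissible sizes tends to $1$, we get $\Phi\in\RV(1-\alpha)$. The same argument for $B_{n,1}$ and $D_n$ gives the second part of~\eqref{eq:rv} and $\sum_{j\le x}ju_j\rho^j\in\RV(1+\theta)$. The indices are positive, so $\rho_w=\rho_u=\rho$.

By the Tauberian theorem, $-\frac{\dd}{\dd s}W(\rho e^{-s})$ and $V'(W(\rho e^{-s}))$ are finite for $s>0$ and vary regularly at $s=0$ with indices $\alpha-1$ and $-\theta-\alpha$. In particular the second function tends to infinity, so $\rho_v=W(\rho)$.

If $\alpha>0$, integration shows that $W(\rho)<\infty$ and that $\sigma(s)=\log(W(\rho)/W(\rho e^{-s}))$ varies regularly at $0$ with index $\alpha$. Hence $V'(\rho_ve^{-\sigma})$ varies regularly at $\sigma=0$ with index $-1-\theta/\alpha$, and the Tauberian theorem gives the claim on $\bm v$. If $\alpha<0$, then $W(\rho e^{-s})$ varies regularly at $0$ with index $\alpha$ and tends to infinity. Hence $V'\in\RV(\theta/|\alpha|-1)$. As its coefficients are non-negative, $V$ is a polynomial of degree $\theta/|\alpha|$.

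Conversely, assume~\eqref{eq:rv}. With $r_n=\rho$ and suitable $a_n,b_n$, the measures $A_n$ and $B_{n,1}$ converge to~\eqref{eq:power} along all integers. By Lemmas~\ref{le:limit} and~\ref{le:power}, we have $(\alpha,\theta)\in\Theta$ and $\Pi_n\to C\otimes\PD(\alpha,\theta)$. Since $C$ has a positive density, restricting to $t\in[1,s]$ yields~\eqref{eq:average}.
\end{proof}

\subsection{Assemblies and multisets}

\begin{proof}[Proof of Theorem~\ref{te:sets}]
In both cases we work with a Gibbs partition with $V(z)=e^z-1$. After rescaling, $B_{n,1}=a_n^{-1}C_n$ on $\Rp$. If $A$ and $B_1$ give positive mass to $\Rp$, it follows that $a_n$ has a limit in $\Rp$ and that $B_1$ is proportional to $C$ on $\Rp$. This excludes case I) of Lemma~\ref{le:identify}. In case II), comparing~\eqref{eq:power} with the formula for $C$ gives $\alpha=0$ and $a_n\to1/\theta$.

For assemblies, the proof of Theorem~\ref{te:array} therefore gives the assertions on the limit laws. Lemma~\ref{le:tilt} then yields $a_nn^{-1}\sum_{j\le n}jw_j\rho^j=A_n([0,1])\to1$, which is~\eqref{eq:log}.

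For multisets we use P\'olya's identity~\cite[Ch.~I]{FS}. With a variable $z_\gamma$ for each connected structure $\gamma$, it reads
\[
\prod_\gamma(1-z_\gamma)^{-1}=\exp\Big(\sum_\gamma\sum_{k\ge1}z_\gamma^k/k\Big).
\]
Take $W(z)=\sum_{j,k\ge1}g_jz^{jk}/k$. Independently, give each component of the Gibbs partition a mark $(\gamma,k)$, where $k|\gamma|$ equals the size of the component, with probability proportional to $1/k$. Replace the component by $k$ copies of $\gamma$. By the identity, the result is a uniform multiset, and there are $u_n$ multisets of size $n$. Set $u_0=1$.

For any set $I$ of sizes, the probability that the multiset has a component with size in $I$ is at most
\[
\sum_{j\in I}g_ju_{n-j}/u_n\le\sum_{j\in I}w_ju_{n-j}/u_n.
\]
The right-hand side is the expected number of such components in the Gibbs partition. Hence~\eqref{eq:hyp} holds for any $\lambda\in\oo{0,1}\cap\supp\mu$. So every infinite set of admissible sizes has a subsequence with limits $A,B_1,\Pi$ as in Lemmas~\ref{le:compact} and~\ref{le:limit}. As $a_n$ has a positive limit, the sums
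\[
S_n(T)=a_n^{-1}A_n([0,T])=\sum_{jk\le Tn}\frac jn\,g_j\,r_n^{jk}
\]
are bounded for each $T$.

We claim that $r_n^n\to0$. Suppose that $r_n^n\ge\delta$ for some $\delta\in\oo{0,1}$ and infinitely many $n$. For these $n$, each structure of size $j\le n$ contributes at least $\delta(j/n)\lfloor n/j\rfloor\ge\delta/2$ to $S_n(1)$. There are infinitely many connected structures because $\mu\ne\delta_0$. So $S_n(1)$ is unbounded, a contradiction.

For $k\ge2$ we have $\lfloor k/2\rfloor\ge k/3$. For large $n$, the terms with $k\ge2$ and $jk\ge\epsilon n$ therefore satisfy $r_n^{jk}\le r_n^{\epsilon n/3}r_n^{j\lceil k/2\rceil}$, and
\begin{equation}\label{eq:repeat}
\sum_{k\ge2,\ \epsilon n\le jk\le Tn}\frac jn\,g_j\,r_n^{jk}\le2r_n^{\epsilon n/3}S_n(T)\to0.
\end{equation}
Consider the event that some component of size at least $\epsilon n$ receives a mark with $k\ge2$. By~\eqref{eq:palm} and~\eqref{eq:repeat}, its probability at size $tn$, integrated against $C_n(\dd t)$ over $t\le T$, tends to zero. Outside this event, the rescaled ranked sequences of the multiset and of the Gibbs partition differ by at most $\epsilon/t$. So the limit $\Pi$ is unchanged if $Q_{n,t}$ is replaced by the corresponding law for multisets.

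Thus $(t,x_1)$ has the distribution $C\otimes\mu$ under $\Pi$, and $\Pi=C\otimes Q$ if the whole sequence converges to $Q$. By Lemma~\ref{le:identify} and the first paragraph, $\Pi=C\otimes\PD(0,\theta)$, where $\theta$ is determined by $\mu$. Lemma~\ref{le:tilt} allows us to take $r_n=\rho$ along all admissible sizes, and then $S_n(T)\to\theta T$. By~\eqref{eq:repeat}, the terms with $k\ge2$ contribute at most $S_n(\epsilon)+o(1)=\theta\epsilon+o(1)$ to $S_n(1)$. As $\epsilon$ is arbitrary,~\eqref{eq:log} follows.

In both cases~\eqref{eq:log} extends from the admissible sizes to all integers by monotonicity and the last assertion of Lemma~\ref{le:tilt}.
\end{proof}

\subsection{Subsequential limits}

\begin{proof}[Proof of Proposition~\ref{pro:universal}]
Consider the finite mixtures $\sum_ip_i\delta_{\bm x^{(i)}}$ with rational $p_i>0$, in which $\bm x^{(i)}$ has $k_i\ge2$ non-zero coordinates $x_{i1},\ldots,x_{ik_i}$, all rational and with sum $1$. They form a countable dense set of laws on $\nabla$. List them so that each appears infinitely often. It suffices to show the following: if $w_1,\ldots,w_{n_0}$ are already chosen, then we can choose $n>n_0$ and positive $w_{n_0+1},\ldots,w_n$ such that $Q_n$ is as close as we like to a given mixture.

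Fix an integer $L\ge2/\min_{i,k}x_{ik}$. Let the $e_{ik}$ with $k<k_i$ be pairwise distinct powers of $L+1$, and put $e_{ik_i}=-\sum_{k<k_i}e_{ik}$. Let $n$ be a large multiple of a common denominator of the $x_{ik}$, and set $j_{ik}=nx_{ik}+e_{ik}$. These integers are distinct, lie strictly between $\max(n_0,n/L)$ and $n$, and satisfy $\sum_kj_{ik}=n$ for each $i$.

Suppose that $\sum_{i,k}m_{ik}j_{ik}=n$ with integers $m_{ik}\ge0$. Then $m_{ik}\le L$, and
\[
n\Big(1-\sum_{i,k}m_{ik}x_{ik}\Big)=\sum_i\sum_{k<k_i}(m_{ik}-m_{ik_i})e_{ik}.
\]
The right-hand side is bounded independently of $n$, so both sides vanish if $n$ is large enough. By the choice of the $e_{ik}$, it follows that $m_{ik}$ does not depend on $k$, and then that $\sum_im_{i1}=1$. Thus the only partitions of $n$ into parts of the sizes $j_{ik}$ are the partitions $\{j_{i1},\ldots,j_{ik_i}\}$.

Define $\gamma_i>0$ by $k_i!\,v_{k_i}\gamma_i^{k_i}=p_i$. For a large number $\Lambda$, set $w_{j_{ik}}=\gamma_i\Lambda^{j_{ik}}$, and set $w_j=1$ for all other $n_0<j\le n$. The $i$th of the above partitions has total weight $p_i\Lambda^n$, whereas all other partitions of $n$ together have weight $O(\Lambda^{n-1})$. Choosing first $n$ and then $\Lambda$ large enough completes the proof.
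\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT} R.~Arratia, A.~D.~Barbour and S.~Tavar\'e. \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}. European Mathematical Society, 2003.

\bibitem{AK} R.~Arratia and F.~Kochman. Poisson--Dirichlet limit theorems in combinatorial applications via multi-intensities. arXiv:1401.1556.

\bibitem{BS} F.~Baeriswyl and B.~Stufler. The critical Cauchy boundary for Gibbs partitions. arXiv:2611.05285.

\bibitem{BFSS} C.~Banderier, P.~Flajolet, G.~Schaeffer and M.~Soria. Random maps, coalescing saddles, singularity analysis, and Airy phenomena. \emph{Random Structures Algorithms} 19 (2001).

\bibitem{BKW} C.~Banderier, M.~Kuba and M.~Wallner. Phase transitions of composition schemes: Mittag-Leffler and mixed Poisson distributions. \emph{Ann. Appl. Probab.} 34 (2024).

\bibitem{BG} A.~D.~Barbour and B.~L.~Granovsky. Random combinatorial structures: the convergent case. \emph{J. Combin. Theory Ser. A} 109 (2005).

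\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BKS} N.~Bosio, M.~Kuba and B.~Stufler. Gibbs partitions and lattice paths. arXiv:2411.03930.

\bibitem{CGG} P.~Chleboun, S.~Gabriel and S.~Grosskinsky. Poisson--Dirichlet asymptotics in condensing particle systems. arXiv:2106.09625.

\bibitem{EG} M.~M.~Erlihson and B.~L.~Granovsky. Limit shapes of Gibbs distributions on the set of integer partitions: the expansive case. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008).

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GMW} R.~Ger, J.~Misiewicz and J.~Weso{\l}owski. The Lukacs theorem and the Olkin--Baker equation. \emph{J. Math. Anal. Appl.} 399 (2013).

\bibitem{GP} A.~Gnedin and J.~Pitman. Exchangeable Gibbs partitions and Stirling triangles. \emph{Zap. Nauchn. Sem. POMI} 325 (2005).

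\bibitem{Gourdon} X.~Gourdon. Largest component in random combinatorial structures. \emph{Discrete Math.} 180 (1998).

\bibitem{Hansen} J.~C.~Hansen. Order statistics for decomposable combinatorial structures. \emph{Random Structures Algorithms} 5 (1994).

\bibitem{Janson} S.~Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.} 9 (2012).

\bibitem{Kerov} S.~V.~Kerov. Coherent random allocations, and the Ewens--Pitman formula. \emph{Zap. Nauchn. Sem. POMI} 325 (2005).

\bibitem{Lukacs} E.~Lukacs. A characterization of the gamma distribution. \emph{Ann. Math. Statist.} 26 (1955).

\bibitem{Pitman} J.~Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Mathematics 1875, Springer, 2006.

\bibitem{PY} J.~Pitman and M.~Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25 (1997).

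\bibitem{St18} B.~Stufler. Gibbs partitions: the convergent case. \emph{Random Structures Algorithms} 53 (2018).

\bibitem{St24} B.~Stufler. Gibbs partitions: a comprehensive phase diagram. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024). arXiv:2204.06982.

\bibitem{St26} B.~Stufler. Poisson--Dirichlet graphons and permutons. arXiv:2601.14166.

\end{thebibliography}

\end{document}
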